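\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\pinch}{pinch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\upi}{\underline{\pi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

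\title[Rigidity and exotic models at $2p-2=n^2+n$]{Rigidity and exotic models for $E(n)$-local stable homotopy theory at $2p-2=n^2+n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $E(n)$-local stable homotopy category is known to have an algebraic description when $2p-2>n^2+n$. We show that for finite spectra this bound is not optimal. If $p$ is odd and $2p-2=n^2+n$, then the triangulated category of compact $E(n)$-local spectra has an algebraic exotic model. The same method proves the equivalence between $ku$-modules and differential graded $\Z[u]$-modules asserted by Wolbert, for all modules of finite type. In contrast, for the same pairs $(n,p)$ we prove that the $E(n)$-local category has a unique model as a tensor-triangulated category.
\end{abstract}
\maketitle

\section*{Introduction}
\setcounter{section}{1}

Passing from a stable homotopy theory to its triangulated homotopy category discards the mapping spectra. Sometimes they can be recovered, and the homotopy category is called \emph{rigid}. This happens for spectra, by a theorem of Schwede \cite{Sch07}. Sometimes the same triangulated category also comes from chain complexes, and we speak of an \emph{algebraic exotic model}.

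For the category $L_n\Sp$ of $E(n)$-local spectra, the outcome depends on the prime. Following work of Bousfield \cite{Bou85}, Franke \cite{Fra96} and Pstr\k{a}gowski \cite{Pst21}, Patchkoria and Pstr\k{a}gowski \cite{PP} proved that $\Ho(L_n\Sp)$ is equivalent to Franke's derived category of twisted complexes of comodules when
\[ 2p-2>n^2+n. \]
Aamb\o{} \cite{Aam} proved the $K(n)$-local analogue. Here $n^2+n$ is the injective dimension of the category of comodules, and $2p-2$ is the first Adams filtration in which topology and algebra can differ. The proofs need the strict inequality in order to make this filtration vanish. Ishak \cite{Ish} records the range $2p-2\le n^2+n$ as open, apart from the case $(n,p)=(1,2)$, which Roitzheim \cite{Roi07} showed to be rigid.

We consider the case of equality,
\[ (n,p)=(3,7),\ (4,11),\ (7,29),\ (8,37),\ (11,67),\ \dots \]
Roitzheim's case also satisfies $2p-2=n^2+n$. For finite spectra it turns out to be the exception.

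\begin{theorem}\label{main}
Let $p$ be an odd prime with $2p-2=n^2+n$. The homotopy category of $E(n)$-local spectra with finitely generated $E(n)$-homology is triangulated equivalent to the full subcategory of Franke's derived category on the objects with finitely generated homology. In particular, the triangulated categories of compact $E(n)$-local spectra and of compact $K(n)$-local spectra are algebraic, and neither is rigid.
\end{theorem}

The same borderline occurs for connective complex $K$-theory, since $\pi_*ku=\Z[u]$ is even and has dimension two. Wolbert \cite{Wol98} asserted that the homotopy category of $ku$-modules is the derived category of $\Z[u]$. Patchkoria \cite{Pat12} found a gap in the proof, and the theorem of \cite{PP} does not apply at the prime $2$.

\begin{theorem}\label{mainku}
The homotopy category of $ku$-modules with degreewise finitely generated homotopy groups is triangulated equivalent to the derived category of differential graded $\Z[u]$-modules with degreewise finitely generated homology.
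\end{theorem}

Balchin, Roitzheim and Williamson \cite{BRW} pose the rigidity question with the smash product taken into account. Barkan \cite{Bar} constructed exotic models in this sense for $2p-2>n^2+3n$. In our cases there are none.

\begin{theorem}\label{maintt}
Let $p$ be an odd prime with $2p-2=n^2+n$, and let $\D$ be a presentably symmetric monoidal stable $\infty$-category. If there is an equivalence of tensor-triangulated categories
\[ \Psi\colon \Ho(L_n\Sp)\longrightarrow\Ho(\D), \]
then there is a symmetric monoidal equivalence $L_n\Sp\simeq\D$.
\end{theorem}

We do not decide whether the finiteness hypotheses in Theorems \ref{main} and \ref{mainku} can be removed. In particular, for these pairs $(n,p)$ the rigidity of all of $\Ho(L_n\Sp)$, without its smash product, remains open.

Our strategy has a parallel in the work of Patchkoria and Roitzheim \cite{PR} on $v_1$-local $G$-spectra. They pass to torsion objects, whose morphism groups are finite, and then climb a functorial filtration whose layers are understood. Their filtration is by isotropy, and ours is the radical filtration of a comodule. We first show that a single extension of categories, with kernel the top $\Ext$ group, controls the difference between topology and algebra. We then split this extension one layer at a time. Poincar\'e duality for the Morava stabiliser group makes the ambiguity vanish at each step.

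For Theorem \ref{maintt} we follow the rigidity argument of \cite{PR}, which goes back to \cite{Sch07,Roi07}. We compare $\Psi$ with the canonical functor $\Sp\to\D$, using a relation on the Moore spectrum and the fact that exact functors preserve cellular chains. In our case the relation is the failure of an action of the Moore spectrum to be associative. We construct the required objects by algebraic $K$-theory.

\medskip
Section \ref{prelim} fixes notation. Section \ref{comparison} reduces Theorems \ref{main} and \ref{mainku} to the existence of a section of the homology functor. Section \ref{section} constructs such a section under three conditions, which are checked in Section \ref{calculation}. In Section \ref{detect} we show that the smash product detects $\alpha_1$, and Section \ref{rigid} deduces Theorem \ref{maintt}.

\section{Background and conventions}\label{prelim}

We use stable $\infty$-categories \cite{HA} and identify ordinary rings with their Eilenberg--MacLane spectra. We treat two cases at once. Each consists of an even number $q$ and a cosimplicial $E_\infty$-ring $E^\bullet$.

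\medskip
\textbf{The case of $ku$.} Here $q=2$ and $E^\bullet$ is constant at $ku$.

\medskip
\textbf{The chromatic case.} Here $p$ is odd and $q=2p-2=n^2+n$, so that $n\ge3$ and $p>n+1$. Let $E_n$ be Morava $E$-theory for the Honda formal group over $k=\F_{p^n}$. Let $\mathcal O$ be the endomorphism ring of this formal group and $\mathbb S_n=\mathcal O^\times$. Put
\[ E=E_n^{h\mu_{p-1}},\qquad \G=(\mathbb S_n\rtimes\mathrm{Gal}(k/\F_p))/\mu_{p-1},\qquad E^\bullet=E^{\wedge(\bullet+1)}. \]
Thus $E_*=W(k)[[u_1,\dots,u_{n-1}]][u^{\pm(p-1)}]$ and $v_1=u_1u^{1-p}$.

\medskip
In both cases $A^\bullet=\pi_*E^\bullet$ is concentrated in degrees divisible by $q$ and has flat coface maps. Regarding it also as a differential graded algebra with zero differential, we put
\[ \C=\Tot\Mod(E^\bullet),\qquad \C^{\alg}=\Tot\Mod(A^\bullet). \]
In the chromatic case $\C\simeq L_n\Sp$, by the Hopkins--Ravenel theorem that $L_nS$ lies in the thick tensor ideal generated by $E$; see \cite{Mat16}. The category $\C^{\alg}$ is Franke's category, in the form used in \cite{BSS20}. Its mapping spectra are $\Z$-modules.

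Let $\A$ be the category of graded $\Z[u]$-modules, respectively of graded $E_*E$-comodules. Both $\C$ and $\C^{\alg}$ have a homology functor $H$ to $\A$. Let $\B\subset\A$ consist of the degreewise finitely generated modules, respectively the finitely generated comodules. We write $\C_\B$ and $\C_\B^{\alg}$ for the full subcategories of objects with homology in $\B$.

The category $\A$ has injective dimension $q$; see \cite{Pst21} for the chromatic case. We set
\[ D(M,N)=\Ext^{q,q}_\A(M,N). \]
This functor is right exact in each variable. In particular, a monomorphism in the first variable or an epimorphism in the second induces a surjection.

An object of $\A$ is \emph{pure} if it is concentrated in degrees divisible by $q$. An object of $\C$ is pure if its homology is. Every pure $N$ is the homology of an object of $\C$, since the obstruction groups $\Ext^{j+2,j}(N,N)$ vanish for $j\geq1$. For pure $X,Y\in\C$ the Adams spectral sequence gives a natural exact sequence and isomorphism
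\begin{gather}
0\to D(HX,HY)\to[X,Y]\to\Hom(HX,HY)\to0,\label{ass0}\\
[X,\Sigma Y]\cong\Ext^{1,0}(HX,HY).\label{ass1}
\end{gather}

In the chromatic case we also use the following facts, where $I_m=(p,v_1,\dots,v_{m-1})$.
\begin{itemize}
\item The category $\A$ is equivalent to that of $E(n)_*E(n)$-comodules. Every object of $\B$ has a finite \emph{Landweber filtration}, whose quotients are shifts of $E_*/I_m$ with $0\le m\le n$ \cite[Theorems C and D]{HS05}.
\item By Morava's theorem, $I_n$-torsion comodules are the same as $I_n$-torsion $E_*$-modules with a discrete semilinear $\G$-action. For these, $\Ext^{s,t}(E_*,N)=H^s(\G;N_t)$.
\item The group $\G$ is an orientable Poincar\'e duality group of dimension $n^2$ at $p$. Hence $H^{n^2}(\G;-)$ is the functor of coinvariants.
\item By the theorem of Gross and Hopkins, the graded Pontryagin dual of $E_{n*}/I_n^\infty$ is a shift of $E_{n*}\otimes\det^{\pm1}$ as an $\mathbb S_n$-module. Here $\det$ is the reduced norm, and the sign will not matter.
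\end{itemize}
For the last three see \cite[Chapter 6]{Rav86} and \cite{Str00}.

\section{The comparison functor}\label{comparison}

\begin{definition}
A \emph{section} on $\B$ is an additive functor $\sigma$ from the pure objects of $\B$ to $\Ho(\C)$, together with compatible natural isomorphisms $H\sigma N\cong N$ and $\sigma(N[q])\cong\Sigma^q\sigma N$.
\end{definition}

\begin{proposition}\label{reduction}
A section on $\B$ gives a triangulated equivalence $\Ho(\C_\B)\simeq\Ho(\C^{\alg}_\B)$ which commutes with $H$.
\end{proposition}

The proof uses Goerss--Hopkins towers as in \cite{Pst21,PV22}, expressed through Whitehead filtrations as in \cite{GIKR}.

A filtered spectrum is a graded spectrum $X$ with a map $\tau\colon X(1)\to X$, where $X(1)_i=X_{i+1}$. Let $\upi_jX$ be the graded group $i\mapsto\pi_{i+j}X_i$. These are the homotopy objects of a t-structure compatible with Day convolution. The terms connective and discrete, and the truncations $X_{\le j}$, refer to this t-structure. It is preserved by the shift $X[1]=\Sigma X(-1)$.

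We use the following cosimplicial filtered $E_\infty$-rings, omitting the cosimplicial index.
\begin{itemize}
\item $R$ is the Whitehead tower of $E$, so $R_i=E_{\ge i}$.
\item $T$ is the graded ring with $T_i=E_{\ge i}$ for $q\mid i$ and $T_i=0$ otherwise, and with $\tau=0$.
\item $A=\upi_0R=\upi_0T$ is discrete.
\item $T[\tau]$ and $A[\tau]$ are the free filtered rings on the graded rings $T$ and $A$. For example, $T[\tau]_i=\bigoplus_{l\ge i}T_l$.
\end{itemize}
The maps of graded rings $T\to R$ and $T\to A$, and setting $\tau=0$, give ring maps from $T[\tau]$ to $R$, to $A[\tau]$ and to $T$.

Call a connective cosimplicial filtered $E_\infty$-ring $P$ \emph{admissible} if $\upi_0P=A$ and each $\upi_jP$ is a finite sum of copies of $A[-j]$. All the rings above are admissible. Let $\M(P)\subset\Tot\Mod(P)$ consist of the connective modules $X$ for which $HX=A\wedge_PX$ is discrete. This gives a conservative functor $H\colon\M(P)\to\A$.

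We have $R/\tau=A[\tau]/\tau=A$. A connective filtered spectrum $X$ with $X/\tau$ discrete is the Whitehead tower of its colimit. Since the coface maps are flat, taking colimits gives equivalences
\[ \M(R)\simeq\C,\qquad \M(A[\tau])\simeq\C^{\alg}. \]

\begin{lemma}\label{tower}
Let $P$ and $P'$ be admissible.
\begin{enumerate}
\item Base change is an equivalence $\Ho\M(P)\simeq\Ho\M(P_{\le q})$.
\item Base change is an equivalence $\Ho\M(P\times_AP')\simeq\Ho\M(P)\times_\A\Ho\M(P')$.
\item The sequence \eqref{ass0} is exact for all $X,Y\in\M(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\M(P)=\lim_j\M(P_{\le j})$ and $\M(P_{\le 0})=\A$. The map $P_{\le j}\to P_{\le j-1}$ is a square-zero extension by $\Sigma^j\upi_jP$. So the obstruction to lifting an object $X$ along it lies in a sum of copies of $\Ext^{j+2,j}(HX,HX)$. On mapping spectra from $X$ to $Y$, the $i$th homotopy group of the fibre is a sum of copies of $\Ext^{j-i,j}(HX,HY)$.

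For $j>q$, the obstruction group and the groups with $i=0,-1$ vanish. Also, the tower of first homotopy groups of the mapping spectra is eventually constant, so there is no $\lim^1$ term. This proves (1). It also proves (3), because $\upi_jT=0$ for $0<j<q$ and $\upi_qT=A[-q]$.

Connective modules over a pullback of connective rings along $\pi_0$-surjections form the pullback of the categories of connective modules. This is \cite[Theorem 16.2.0.2]{SAG}, whose proof applies unchanged to graded rings. Hence $\M(P\times_AP')\simeq\M(P)\times_\A\M(P')$. The mapping spaces of $\A$ are discrete, so this pullback commutes with passing to homotopy categories. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
\textbf{The equivalence.} For $j<q$ we have $\upi_jT[\tau]=A[-j]$, which maps isomorphically to $\upi_jR$ and to $\upi_jA[\tau]$. Next,
\[ \upi_qT[\tau]=\upi_qT\oplus\tau^q\upi_0T. \]
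The maps to $\upi_qT$, $\upi_qA[\tau]$ and $\upi_qR$ are the first projection, the second projection and the sum. So the maps from $T[\tau]$ to $R\times_AT$ and to $A[\tau]\times_AT$ are equivalences on $q$-truncations. Lemma \ref{tower} gives
\begin{equation}\label{baer}
\Ho(\C)\times_\A\Ho\M(T)\ \simeq\ \Ho\M(T[\tau])\ \simeq\ \Ho(\C^{\alg})\times_\A\Ho\M(T).
\end{equation}
On both sides, the projection to $\Ho\M(T)$ is $X\mapsto X/\tau$. The other projections $r$ and $r^{\alg}$ are given by base change followed by the colimit. They extend to exact functors on all $T[\tau]$-modules, and they invert $\tau$.

If $Y\in\C$ is pure, then $(Y_{\ge i})_{q\mid i}$ is a $T$-module with homotopy objects $\upi_*T\otimes_AHY$. It is therefore an object of $\M(T)$ with homology $HY$. Every object of $\B$ is canonically a sum $\bigoplus_{0\le i<q}N^i[i]$ with $N^i$ pure. Thus our section gives an additive functor $\B\to\Ho\M(T)$ which splits $H$ and commutes with $[1]$. We call it $\sigma$ again.

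Let $\mathcal N$ be the category of objects $X\in\M(T[\tau])$ with $HX\in\B$, equipped with an isomorphism $X/\tau\cong\sigma HX$ over the identity of $HX$. Its morphisms are the homotopy classes $f$ with $f/\tau=\sigma Hf$. Pulling \eqref{baer} back along $\sigma$ gives equivalences
\[ \Ho(\C_\B)\xleftarrow{\ r\ }\mathcal N\xrightarrow{\ r^{\alg}\ }\Ho(\C_\B^{\alg}). \]
They commute with $H$ and take $[1]$ to $\Sigma$.

\medskip
\textbf{Exact triangles.} It suffices to complete each $f\colon X\to Y$ in $\mathcal N$ to a triangle in $\mathcal N$ whose images under $r$ and $r^{\alg}$ are both exact.

First, $\sigma$ takes a short exact sequence $N'\to N\to N''$ to a cofibre sequence of $T$-modules. Indeed, the cofibre of $\sigma N'\to\sigma N$ lies in $\M(T)$, and it maps to $\sigma N''$ by an isomorphism on $H$.

Let $K$ and $L$ be the kernel and cokernel of $Hf$, and let $C$ be the cofibre of $f$ in $T[\tau]$-modules. Factor $Hf$ through its image and apply the octahedral axiom. This gives a cofibre sequence
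\[ \Sigma\sigma K\to C/\tau\to\sigma L \]
compatible with $\sigma HY\to\sigma L$ and with $\sigma K\to\sigma HX$. Let $F$ be the fibre of $C\to C/\tau\to\sigma L$. Then $\tau$ factors as $C(1)\to F\to C$, and the cofibres of these two maps are $\Sigma\sigma K$ and $\sigma L$.

The composite $F(1)\to C(1)\to F$ makes $F$ a $T[\tau]$-module. Put $Z=F(-1)$. We obtain module maps $C\to Z\to C(-1)$, which become equivalences after inverting $\tau$, and a cofibre sequence
\[ \sigma L\xrightarrow{\ a\ }Z/\tau\xrightarrow{\ b\ }\sigma K[1]. \]
The module $Z$ is connective, being an extension of $\sigma K[1]$ by $C$. So $Z\in\M(T[\tau])$ and $HZ\in\B$. Define
\[ g\colon Y\to C\to Z,\qquad h\colon Z\to C(-1)\to X[1]. \]
Both $r$ and $r^{\alg}$ take $(f,g,h)$ to an exact triangle. Moreover, $g/\tau$ is $\sigma HY\to\sigma L$ followed by $a$, and $h/\tau$ is $b$ followed by $\sigma K[1]\to\sigma HX[1]$.

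It remains to find $\phi\colon Z/\tau\to\sigma HZ$ over the identity such that $\phi a=\sigma Ha$ and $(\sigma Hb)\phi=b$. By Lemma \ref{tower}(3) we can choose some $\phi$ over the identity. The error in the first equation lies in $D(L,HZ)$. This is a quotient of $D(HZ,HZ)$, so we can correct $\phi$ to remove it. The error in the second equation lies in $D(HZ,K[1])$ and now restricts to zero on $L$. It therefore comes from $D(K[1],K[1])$, and hence from $D(K[1],HZ)$. Correcting $\phi$ by this last element gives the second equation and preserves the first.
\end{proof}

\section{The section}\label{section}

\begin{proposition}\label{devissage}
Suppose that the objects of $\B$ have functorial filtrations $N=F^0N\supset F^1N\supset\cdots$ which commute with shifts. Suppose also that the following hold for pure $M,N\in\B$.
\begin{enumerate}
\item[(a)] For each $j$, the functor $N\mapsto\gr^jN$ lifts to an additive functor $s_j$ with values in $\Ho(\C)$, compatibly with $[q]$.
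\item[(b)] The map $D(M/F^jM,F^jN)\to D(M/F^jM,N)$ is zero.
\item[(c)] The map $D(M,N)\to\lim_jD(M,N/F^jN)$ is bijective.
\end{enumerate}
Then there is a section on $\B$.
\end{proposition}

\begin{proof}
We construct additive lifts $\sigma_j$ of the functors $N\mapsto N/F^jN$, starting with $\sigma_0=0$. By \eqref{ass1}, the extension
\[ 0\to\gr^jN\to N/F^{j+1}N\to N/F^jN\to0 \]
determines a homotopy class $\delta_N\colon\sigma_jN\to\Sigma s_jN$, natural in $N$. Choose a representative and let $\sigma_{j+1}N$ be its fibre. Identify the homology of this fibre with the given extension.

Regard $\delta_M$ and $\delta_N$ as objects of the $\infty$-category of arrows in $\C$. There is an exact sequence
\[ [\sigma_jM,s_jN]\to[\delta_M,\delta_N]\to[\sigma_jM,\sigma_jN]\oplus[s_jM,s_jN]\to[\sigma_jM,\Sigma s_jN]. \]
For $f\colon M\to N$, the pair $(\sigma_jf,s_jf)$ therefore lifts to a map of arrows, which induces a map of fibres. Changing the lift by $\psi\in[\sigma_jM,s_jN]$ changes the map of fibres by
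\begin{equation}\label{change}
\sigma_{j+1}M\to\sigma_jM\xrightarrow{\ \psi\ }s_jN\to\sigma_{j+1}N.
\end{equation}
On homology, the map of fibres differs from the one induced by $f$ by a homomorphism $M/F^jM\to\gr^jN$. By \eqref{ass0} we can choose the lift so that they agree.

Two such lifts differ by some $\psi\in D(M/F^jM,\gr^jN)$. By right exactness, $\psi$ comes from $D(M/F^jM,F^jN)$. So (b) shows that \eqref{change} is zero. The map of fibres is thus uniquely determined, and we call it $\sigma_{j+1}f$. By uniqueness, $\sigma_{j+1}$ is an additive functor. The projection $\sigma_{j+1}\to\sigma_j$ is natural.

Now choose an object $\sigma N$ with homology $N$. The maps
\[ D(N,N/F^{j+1}N)\to D(N,N/F^jN) \]
are onto, so we can choose compatible lifts $\rho_j\colon\sigma N\to\sigma_jN$ of the projections. For any lift $\tilde f\colon\sigma M\to\sigma N$ of $f$, the differences $\rho_j\tilde f-(\sigma_jf)\rho_j$ form an element of $\lim_jD(M,N/F^jN)$. By (c), this element vanishes for exactly one lift. We call that lift $\sigma f$. Again uniqueness makes $\sigma$ an additive functor.

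Finally, the same constructions applied to identity maps give a canonical natural isomorphism between the functors obtained from any two systems of choices. Hence $\sigma$ is compatible with $[q]$.
\end{proof}

\section{The calculation}\label{calculation}

\subsection{The case of $ku$}
Let $\ell_1,\ell_2,\dots$ be a sequence of primes in which every prime occurs infinitely often. Put
\[ \mathfrak a_j=(\ell_1,u)\cdots(\ell_j,u),\qquad F^jN=\mathfrak a_jN. \]
Since $u$ acts as zero on $\gr^jN$, we can take $s_jN$ to be the associated graded Eilenberg--MacLane spectrum, with $ku$ acting through $\Z$. This gives (a). By right exactness, the image of the map in (b) lies in $\mathfrak a_j\Ext^{2,*}(M/\mathfrak a_jM,N)=0$.

For (c), note that $D(M,N)$ is the cokernel of the commutator with $u$,
\[ \prod_i\Ext^1_\Z(M_i,N_{i+2})\longrightarrow\prod_i\Ext^1_\Z(M_i,N_{i+4}). \]
The factors are finite, so $D(M,N)$ is profinite. Its Pontryagin dual consists of the $\Z[u]$-linear maps of degree $-4$ from $N$ to the torsion subgroup of $M$ which vanish in almost all degrees. Such a map has finite image, so it factors through some $N/F^jN$. Dualising gives (c).

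\subsection{The chromatic case}
The simple comodules are the shifts of $\kappa=E_*/I_n$, and each has endomorphism ring $\F_p$. For $N\in\B$ the comodule $N/I_nN$ has finite length. So $N$ has a largest semisimple quotient $N/\rad N$. We put $F^jN=\rad^jN$.

Recall the chromatic resolution of $E_*/I_m$, with terms $M^j_m$ for $0\le j\le n-m$. Since $p>n+1$, we have $\Ext^s(E_*,M^j_m)=0$ for $s>(m+j)^2$ \cite[Chapters 5 and 6]{Rav86}. By the Landweber filtration, $\Ext^s(E_*,N)=0$ for $s>q-m$ whenever $N\in\B$ is killed by $I_m$. The spectral sequence
\[ \Ext^s_\A\bigl(E_*,\Ext^i_{E_*}(E_*/I_m,N)\bigr)\Longrightarrow\Ext^{s+i}_\A(E_*/I_m,N) \]
therefore gives, for every $N\in\B$, a natural isomorphism
\begin{equation}\label{top}
D(E_*/I_m,N)\cong\Ext^{q-m,t_m}(E_*,N/I_mN),\qquad t_m=q+\sum_{0<i<m}|v_i|.
\end{equation}
In particular, $D(\kappa,N)$ is the group of $\G$-coinvariants of $(N/I_nN)_{t_n}$.

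\begin{lemma}
Condition {\rm(a)} holds.
\end{lemma}

\begin{proof}
An element $\omega\in k^\times\subset\mathbb S_n$ acts on $\kappa_{t_n}\cong k$ by $\omega^{-t_n/2}$. Since $0<t_n/2<p^n-1$, we get $D(\kappa,\kappa)=0$. By \eqref{ass0}, a realisation of a pure simple comodule is then unique up to unique isomorphism, and its endomorphism ring is $\F_p$. Taking direct sums gives an additive lift of the category of pure semisimple objects of $\B$, compatible with $[q]$. We compose it with $\gr^j$.
\end{proof}

This step fails for $(n,p)=(1,2)$, where the identity of the Moore spectrum has order $4$.

\begin{lemma}\label{loewy}
Let $L,N\in\B$ with $\rad^jL=0$. Then $D(L,\rad^jN)\to D(L,N)$ is zero. In particular, condition {\rm(b)} holds.
\end{lemma}

\begin{proof}
The coinvariants of $N/I_nN$ under the normal pro-$p$ Sylow subgroup of $\G$ form a semisimple comodule. So $N/I_nN\to N/\rad N$ is an isomorphism on $\G$-coinvariants. By \eqref{top}, this proves the case $j=1$.

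In general, let $x\in D(L,\rad^jN)$. By induction, its image in $D(L,\rad N)$ restricts to zero on $\rad L$. This image therefore comes from $D(L/\rad L,\rad N)$, which maps to zero in $D(L/\rad L,N)$ by the case $j=1$.
\end{proof}

\begin{lemma}\label{det}
We have $\Ext^{n^2,*}(E_*,M^1_{n-1})=0$.
\end{lemma}

\begin{proof}
Up to a shift, $M^1_{n-1}$ is the annihilator of $I_{n-1}$ in $E_*/I_n^\infty$. By Poincar\'e duality and the Gross--Hopkins theorem, it suffices to exclude a nonzero homogeneous element
\[ x\in E_{n*}/I_{n-1}=k[[u_{n-1}]][u^{\pm1}] \]
on which $\mathbb S_n$ acts through $\det^{\pm1}$. Dividing by a power of the invariant element $v_{n-1}$, we may assume that $x$ is a unit.

Suppose that $x$ has degree zero. Then its nonzero constant term is fixed by $\mathbb S_n$. This is impossible, because $\det$ is nontrivial modulo the odd prime $p$.

Otherwise there are integers $a>0$ and $b$ such that $y=v_{n-1}^ax^{(p-1)b}$ has degree zero. This element is invariant and has positive valuation. So $\mathbb S_n$ fixes the subfield $k((y))$, over which $k((u_{n-1}))$ is finite. An open subgroup of $\mathbb S_n$ therefore acts trivially on $k[[u_{n-1}]]$. Its elements lift to automorphisms of the universal deformation over this ring, so the endomorphism ring of that deformation has $\Z_p$-rank $n^2$. But it embeds into the endomorphism ring of the generic fibre. The generic fibre has height $n-1$, so this ring has rank at most $(n-1)^2$, a contradiction.
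\end{proof}

\begin{lemma}\label{torsionfree}
If $M\in\B$ has no $I_n$-torsion, then $D(M,N)=0$ for all $N\in\B$.
\end{lemma}

\begin{proof}
First let $M=E_*/I_m$ with $m<n$. By \eqref{top} and a Landweber filtration of $N/I_mN$, it suffices to show that $\Ext^{q-m,*}(E_*,E_*/I_m)=0$. By the chromatic spectral sequence, this group is a quotient of $\Ext^{n^2,*}(E_*,M^{n-m}_m)$. The comodule $M_m^{n-m}$ is a filtered union of iterated extensions of shifts of $M^1_{n-1}$. So Lemma \ref{det} applies. By right exactness, the claim also holds for subcomodules of shifts of $E_*/I_m$.

For general $M\neq0$, choose $m$ maximal such that $M$ contains a shift $L$ of $E_*/I_m$. Then $m<n$, and $M$ has no $I_{m+1}$-torsion. Consider the subcomodule
\[ M'=\{x\in M\mid I_mx=0\text{ and }v_m^ix\in L\text{ for some }i\}. \]
A power of $v_m$ embeds $M'$ into a shift of $L$, so $D(M',N)=0$.

The quotient $M/M'$ again has no $I_n$-torsion. Indeed, suppose that $I_nx\subset M'$. Then $I_nI_mx=0$, so $I_mx=0$. Also $v_mx\in M'$, so $x\in M'$. Noetherian induction finishes the proof.
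\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainku}]
It remains to check (c) in the chromatic case. Let $L\subset M$ be the $I_n$-torsion subcomodule, which has finite length. Lemma \ref{torsionfree} gives $D(M,-)\cong D(L,-)$ on $\B$. By Lemma \ref{loewy}, the map $D(L,N)\to D(L,N/F^jN)$ is bijective for large $j$. This proves (c).

In both cases, Propositions \ref{devissage} and \ref{reduction} now give a triangulated equivalence $\Ho(\C_\B)\simeq\Ho(\C_\B^{\alg})$.

The compact $E(n)$-local spectra form a full stable subcategory of $\C_\B$. So do the compact $K(n)$-local spectra, since they are the retracts of the $L_nV$ with $V$ finite of type at least $n$ \cite{HS99}. Each of these two homotopy categories thus has a $\Z$-linear model. This model is not equivalent to the standard one, because the endomorphism spectrum of a nonzero compact $K(n)$-local spectrum is $K(n)$-local, whereas $\Z$-modules are $K(n)$-acyclic.
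\end{proof}

\section{Detecting $\alpha_1$}\label{detect}

From now on we work in the chromatic case, with $\D$ and $\Psi$ as in Theorem \ref{maintt}. This section proves the following.

\begin{proposition}\label{alpha}
The element $\alpha_1\in\pi_{q-1}S$ acts nontrivially on the unit of $\D$.
\end{proposition}

The link between $\alpha_1$ and the coherence of actions of the Moore spectrum goes back to Toda. Schwede \cite{Sch07,Sch13} brought it into rigidity problems.

\subsection{Actions of the Moore spectrum}
Let $Q$ be the free $E_1$-ring on the unital spectrum $S\to S/p$. It has one cell in each nonnegative dimension, and $\pi_0Q=\F_p$, $\pi_1Q=0$, $\pi_2Q=\F_p$.

The map $\pinch\wedge1$ identifies the $(-1)$-eigenspace of the twist on $S/p\wedge S/p$ with $\Sigma S/p$. Let $\iota$ be the inclusion of this summand. The composite
\[ \Sigma S/p\xrightarrow{\ \iota\ }S/p\wedge S/p\to Q \]
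equals $t\circ\pinch$ for a unique $t\in\pi_2Q$. Mod $p$ homology shows that $t\ne0$.

A unital map $\rho\colon S/p\wedge Y\to Y$ makes $Y$ a $Q$-module. Since $p\cdot\mathrm{id}_Y=0$, the action $t_Y\colon\Sigma^2Y\to Y$ of $t$ is determined by the equation
\begin{equation}\label{assoc}
t_Y\circ(\pinch\wedge1)=\rho\circ(1\wedge\rho)\circ(\iota\wedge1).
\end{equation}
This equation involves only the tensor-triangulated structure.

Let $\Gamma$ be a torsion-free ring, and let $N$ and $N'$ be $\Gamma/p$-modules. The spectrum $V_0=\map_\Gamma(N,N')$ is a module over $\Lambda=\F_p\otimes^{\mathbf L}_\Z\F_p$, and $\map_\Lambda(\F_p,V_0)=\map_{\Gamma/p}(N,N')$. The triangle $\Sigma\F_p\to\Lambda\to\F_p\xrightarrow{\chi}\Sigma^2\F_p$ gives an exact sequence
\[ \Ext^i_{\Gamma/p}\to\Ext^i_\Gamma\xrightarrow{\ \partial\ }\Ext^{i-1}_{\Gamma/p}\xrightarrow{\ \chi\ }\Ext^{i+1}_{\Gamma/p}. \]
Up to sign, $\chi$ is the Eisenbud operator \cite{AS98}. It is induced by $\tilde d^2/p$, where $\tilde d$ is a lift to $\Gamma$ of the differential of a free resolution over $\Gamma/p$.

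Now let $\mathcal E$ be an $E_1$-ring with $\pi_0\mathcal E=\Gamma$, and let $X$ be an $\mathcal E$-module with a compatible left or right action of $Q$. Assume that the homotopy groups of $\mathcal E$ and $X$ lie in degrees divisible by $q$. Put $N=\pi_0X$ and $N'=\pi_qX$.

The cofibre of $V_0\to V=\map_{\mathcal E_{\ge0}}(N,N')$ has homotopy only in degrees at most $-q-1$. For $0<j<q$, an element $\gamma\in\pi_jQ$ acts on the Postnikov section $X_{[0,q]}$ through a unique map $\Sigma^jN\to\Sigma^qN'$. We obtain a class
\[ [\gamma]\in\Ext^{q-j}_\Gamma(N,N'). \]

\begin{lemma}\label{identity}
The class $[\alpha_1]$ lies in the subgroup $\Ext^1_{\Gamma/p}(N,N')$. There is a constant $\nu\in\F_p$, independent of $\mathcal E$ and $X$, such that
\[ \chi^{p-3}[\alpha_1]=\nu\,\partial[t]\quad\text{in }\Ext^{q-3}_{\Gamma/p}(N,N'). \]
\end{lemma}

\begin{proof}
Put $\mathfrak A=\F_p\wedge\F_p$ and $B=\F_p\wedge_Q\F_p$. The $k$-invariant $N\to\Sigma^{q+1}N'$ is $Q$-linear, so it defines an $\mathfrak A$-linear map $\theta\colon B\to\Sigma^{q+1}V$.

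The image of $\gamma$ in $\F_p$ has an essentially unique nullhomotopy. This gives two nullhomotopies in $B$, with difference $\bar\gamma\in\pi_{j+1}B$. Using them on the source and target of the $k$-invariant and passing to fibres shows that $[\gamma]=\pm\theta(\bar\gamma)$. By the Hurewicz theorem, $\bar t$ generates $\pi_3B$.

Since $Q$ is free on one cell, $B$ is the cofibre of $\tau_0\colon\Sigma\mathfrak A\to\mathfrak A$. So the only homotopy group of $I=B_{\ge1}$ below degree $q$ is $\pi_3=\F_p$. Put $J=\Lambda\wedge_{\mathfrak A}I$. The fibre of $\mathfrak A\to\Lambda$ is $q$-connective, so $I\to J$ is an isomorphism in degrees at most $q$. The restriction of $\theta$ to $I$ lifts to $\Sigma^{q+1}V_0$. It therefore gives a $\Lambda$-linear map $J\to\Sigma^{q+1}V_0$.

The spectrum $\F_p\wedge_\Lambda J$ is the fibre of a map $\F_p\oplus\Sigma^2\F_p\to\THH(\F_p)$. By B\"okstedt's theorem, $\THH_*(\F_p)=\F_p[\mu]$ with $|\mu|=2$. Hence $\pi_q(\F_p\wedge_\Lambda J)=0$.

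Let $C$ be the fibre of $\chi^{p-2}\colon\Sigma^3\F_p\to\Sigma^{q+1}\F_p$. It is the skeleton of the minimal $\Lambda$-resolution of $\Sigma^3\F_p$, with cells in dimensions $3,5,\dots,q-1$. So the map $C\to\Sigma^3\F_p=J_{\le q-1}$ lifts to $J$. The cofibre $J/C$ is $q$-connective. The map $C\to J$ is injective on $\pi_*(\F_p\wedge_\Lambda-)$, so
\[ \pi_q(J/C)=\pi_q(\F_p\wedge_\Lambda J/C)=0. \]
Thus $\bar\alpha_1\in\pi_qJ$ is a multiple of the image of the generator of $\pi_qC=\F_p$. This multiple does not depend on $\mathcal E$ or $X$.

The composite $\Sigma^q\F_p\to C\to\Sigma^{q+1}V_0$ is a class $a\in\Ext^1_{\Gamma/p}(N,N')$. We have shown that $[\alpha_1]$ is a universal multiple of $a$. Finally, apply the octahedral axiom to $\chi^{p-2}=\chi^{p-3}\chi$. It shows that the bottom cell $\Sigma^3\Lambda\to C$ restricts on $\Sigma^4\F_p$ to $\pm\chi^{p-3}\colon\Sigma^4\F_p\to\Sigma^q\F_p$. Hence $\partial[t]=\pm\chi^{p-3}a$.
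\end{proof}

\subsection{Modules that do not lift}

\begin{lemma}\label{ktheory}
Let $m=2p-4$ and $P=\F_p[y_1,\dots,y_m]$, with $\chi$ defined by the lift $\Z[y_1,\dots,y_m]$. There is a $P$-module $N$ of finite length, supported at the origin, such that $y_1\chi^{p-3}\neq0$ in $\Ext^*_P(N,N)$.
\end{lemma}

\begin{proof}
Let $\Omega=\F_p\oplus\Sigma\F_p$ be the trivial square-zero extension, and let $\mathcal P$ be a small $\F_p$-linear stable category. An object of $\mathcal P\otimes\Omega$ has a reduction $X\in\mathcal P$ and an extension class $\epsilon\colon X\to\Sigma^2X$. Taking the trace of $\epsilon$ defines the natural Dundas--McCarthy map \cite{DM94}
\[ \tr\colon K(\mathcal P\otimes\Omega)\to\Sigma^2\THH(\mathcal P). \]

By \cite{LM12}, the relative $K$-theory of $\Omega$ is the limit of a tower with layers $(\Sigma^{2w}\THH(\F_p))_{hC_w}$ for $w\ge1$. The projection to the first layer is $\tr$. The layers with $w\ge p$ are $2p$-connective. For $w<p$, scaling $\Sigma\F_p$ by $\lambda\in\F_p^\times$ acts on the homotopy of the $w$th layer by $\lambda^w$. Taking eigenspaces shows that $\tr$ is onto in degrees below $2p$. So there is a class $z\in K_m(\Omega)$ with $\tr(z)=\mu^{p-3}$.

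Let $L=P[(y_1\cdots y_m)^{-1}]$ and $g=y_1^{-1}(y_1\cdots y_m)^{-1}$. Push $z$ forward along the map $\Omega\to L\oplus\Sigma L$ which is multiplication by $g$ on the second summand. The resulting class has trace $g\mu^{p-3}$.

Now apply the $m$ boundary maps of the localisation sequences for $y_1,\dots,y_m$. We obtain $z'\in K_0(\mathcal P\otimes\Omega)$, where $\mathcal P$ is the category of perfect $P$-complexes supported at the origin. By naturality, $\tr(z')$ is the class of $g\mu^{p-3}$ in
\[ \THH_{-2}(\mathcal P)=H^m_{(y_1,\dots,y_m)}(\THH_{m-2}(P)). \]
The class $\chi^{p-3}$ is nonzero in the Mac\,Lane cohomology of $\F_p$ \cite{FLS94}, so it pairs nontrivially with $\mu^{p-3}$. The cap product of $y_1\chi^{p-3}$ with $\tr(z')$ is therefore a nonzero multiple of the local cohomology class of $(y_1\cdots y_m)^{-1}$.

On the other hand, the cap product with $\tr(\epsilon)$ is the trace of $y_1\chi^{p-3}\circ\epsilon$. It vanishes if $y_1\chi^{p-3}$ vanishes on $X$. So it suffices to show that $K_0(\mathcal P\otimes\Omega)$ is generated by objects whose reduction is a module.

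We argue as in \cite{RS03}. Suppose that the reduction of $\tilde X$ has homology in degrees $0,\dots,w$ with $w>0$. Choose a map to $\tilde X$ from a finite free $P\otimes\Omega$-module which is onto on $\pi_0$. For large $l$ it factors through the quotient by $(y_1^l,\dots,y_m^l)$. The reduction of the cofibre of this factorisation has homology in degrees $1,\dots,w$. Induction on $w$ finishes the proof.
\end{proof}

From now on $\Gamma=E^0E=E_0[[\G]]$, which is a noetherian ring \cite{HS99}. Let $\alpha\in H^1(\G;E_q/p)$ be the class of $g\mapsto(gv_1-v_1)/p$. It detects $\alpha_1$.

\begin{lemma}\label{nonzero}
There is a $\Gamma/p$-module $N$ of finite length such that $\chi^{p-3}\alpha\ne0$ in $\Ext^{q-3}_{\Gamma/p}(N,E_q\otimes_{E_0}N)$.
\end{lemma}

\begin{proof}
Let $U_j$ be the group of elements of reduced norm one in $1+p^j\mathcal O$. It is uniform of dimension $n^2-1$. Put $\Gamma_j=E_0[[U_j]]$. Write $y_1,\dots,y_m$ for the elements $u_1,\dots,u_{n-1}$ followed by the $g_i-1$, where the $g_i$ form a minimal generating set of $U_j$. Then $m=n^2+n-2=2p-4$.

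Ordered monomials identify $\Gamma_j$ with $W(k)[[y_1,\dots,y_m]]$ as a topological module. Modulo any fixed power of the maximal ideal, this is an isomorphism of rings for large $j$. Indeed, commutators in $U_j$ are $p^j$th powers, and the action on $E_0$ is continuous. For large $j$, the associated graded ring of $\Gamma_j/p$ is $k[y_1,\dots,y_m]$.

Take $N$ from Lemma \ref{ktheory} and extend scalars to $k$. It is a $\Gamma_j/p$-module for large $j$. Fix a finite graded free resolution of $\gr N$. Lift it to a filtered free resolution of $N$ over $\Gamma_j/p$, and lift the matrices of the differentials to $\Gamma_j$. By compactness, these matrices converge along a subsequence. Modulo $p$, the limit is a complex over $k[[y_1,\dots,y_m]]$ with the same associated graded. So it is a resolution of $N$.

For large $j$ in the subsequence, the complex computing $\Ext^*(N,N)$ and the cocycle representing $y_1\chi^{p-3}$ agree with their limits. Hence $u_1\chi^{p-3}\ne0$ in $\Ext^*_{\Gamma_j/p}(N,N)$.

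Let the central subgroup $Z=1+p\Z_p$ act trivially on $N$. Passing from $\Gamma_j$ to $E_0[[Z\times U_j]]$ tensors the $\Ext$ groups with the exterior algebra on $\zeta\colon1+pb\mapsto b$. For large $j$, the element $u^{1-p}$ identifies $E_q\otimes N$ with $N$, and $\alpha(g)$ acts as zero on $N$ for $g\in U_j$. On $Z$ we have $\alpha=v_1\zeta$. Thus $\chi^{p-3}\alpha=\zeta u_1\chi^{p-3}\ne0$.

The subgroup $Z\times U_j$ is open in $\G$. Induce $N$ up to $\G$. The restriction of the induced module contains $N$ as a summand, and both $\chi$ and $\alpha$ commute with restriction. So the induced module has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alpha}]
Take $N$ from Lemma \ref{nonzero}. Let $N^\vee$ be the pure comodule $\Ext^n_{E_*}(E_*\otimes_{E_0}N,E_*)$, and put $Y=\Sigma^{-n}\sigma(N^\vee)$. The universal coefficient spectral sequence shows that $E^*Y$ lies in degrees divisible by $q$ and that $E^0Y\cong N$.

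Since $\sigma$ is additive, $p\cdot\mathrm{id}_Y=0$. Choose a unital map $\rho\colon S/p\wedge Y\to Y$ and transport it along $\Psi$. By \eqref{assoc} we have $\Psi(t_Y)=t_{\Psi Y}$.

We apply Lemma \ref{identity} twice: to the $\map(E,E)$-module $\map(Y,E)$, and to the $\map(\Psi E,\Psi E)$-module $\map(\Psi Y,\Psi E)$. The two classes $[t]$ agree. Indeed, we can realise a finitely generated free resolution of $N$ by successive maps to finite wedges of $E$ and their cofibres. This gives cell structures on both modules, and $[t]$ is computed in their cellular cochains. The exact functor $\Psi$ preserves these data.

For the first module, $[\alpha_1]$ is the class of the extension $E^*(\mathrm{Cone}(\alpha_1)\wedge Y)$. This is a unit multiple of $\alpha$, so $\nu\,\partial[t]\ne0$. Hence $[\alpha_1]\ne0$ for the second module as well. So $\alpha_1$ acts nontrivially on $\Psi Y$, and therefore on the unit of $\D$.
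\end{proof}

\section{The monoidal equivalence}\label{rigid}

\begin{proof}[Proof of Theorem \ref{maintt}]
The unit $\mathbf 1$ is a compact generator of $\D$. So $\D$ is symmetric monoidally equivalent to the category of modules over the $E_\infty$-ring $S'=\map(\mathbf1,\mathbf1)$ \cite[Proposition 7.1.2.7]{HA}. We show that $S\to S'$ is an $E(n)$-localisation.

For an $E(n)$-local spectrum $X$, put $X'=\map(\mathbf1,\Psi X)$. This functor is exact and lax symmetric monoidal on homotopy categories. It preserves coproducts and homotopy groups. Let $K=KU_{(p)}$. Then $K'$ and $E'$ are even homotopy commutative ring spectra. Choosing orientations gives formal group laws $F_K,F'_K$ over $K_*$ and $F_E,F'_E$ over $E_*$.

\medskip
\textbf{The law $F'_K$ has height one.} Let $b\in\pi_q\mathrm{Cone}(\alpha_1)$ have degree $p$ on the top cell. Modulo $p$, its $BP$-Hurewicz image is a unit multiple of $v_1$ on the bottom cell. So the Hurewicz image of $b$ in a $p$-local complex oriented theory is divisible by $p$ exactly when $v_1\equiv0$ modulo $p$.

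We have $\pi_{q-1}L_nS=\Ext^{1,q}(E_*,E_*)=\Z/p\{\alpha_1\}$. By Proposition \ref{alpha}, the action of $\alpha_1$ on $\mathbf 1$ is a unit multiple of $\Psi(\alpha_1)$. Hence $\mathrm{Cone}(\alpha_1)\wedge\mathbf1\cong\Psi L_n\mathrm{Cone}(\alpha_1)$. This isomorphism preserves $b$ up to a unit and torsion. So the $K'$-Hurewicz image of $b$ is not divisible by $p$, and $F'_K$ has height one.

\medskip
\textbf{Comparing $F_E$ and $F'_E$.} Let $W=W(\overline\F_p)$. A formal group of height one over $\overline\F_p$ is unique up to isomorphism and has a unique deformation. So there is an isomorphism $F'_K\to F_K$ over $W\otimes K_*$, with some derivative $\lambda\in W^\times$.

Over $K_*E$, the laws $F_K$ and $F_E$ are strictly isomorphic. So are $F'_K$ and $F'_E$, since both come from orientations of $(K\wedge E)'$. Consider the series
\[ f(x)=\exp_{F_E}\bigl(\lambda\log_{F'_E}(x)\bigr). \]
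Its coefficients lie in $W\otimes E_*[1/p]$, and by the above they also lie in $W\otimes K_*E$. The map $E_*/p\to K_*E/p$ is injective, by the Hattori--Stong theorem and Landweber exactness. Hence $f$ is an isomorphism $F'_E\to F_E$ over $W\otimes E_*$.

By faithful flatness, $E'$ is Landweber exact of height $n$. It is therefore $E(n)$-local and Bousfield equivalent to $E(n)$.

\medskip
\textbf{Conclusion.} The ring $E'_*E'$ classifies strict isomorphisms between the two pullbacks of $F'_E$ to $E_*\otimes E_*$. The ring $E_*E$ does the same for $F_E$. Conjugation by $f$ identifies them, after tensoring with $W$, as algebras over $W\otimes E_*\otimes E_*$. Both are torsion-free and rationally equal to this base ring, so there is only one algebra map between them. Hence the structure map
\[ E'\wedge X'\longrightarrow(E\wedge X)' \]
is an equivalence for $X=E$.

The spectra $X$ for which this map is an equivalence and $X'$ is $E(n)$-local form a localising subcategory, since $L_n$ is smashing. This subcategory contains $E$, so it contains $L_nS$ by the Hopkins--Ravenel theorem. Thus $S'$ is $E(n)$-local and $E'\wedge S'\simeq E'$. It follows that $L_nS\to S'$ is an equivalence of $E_\infty$-rings, which proves the theorem.
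\end{proof}

\end{document}
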